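\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Dun}[1]{\mathcal{D}_{#1}}
\newcommand{\DD}{\underline{D}}
\newcommand{\xx}{\underline{x}}
\newcommand{\xsq}{\mathbf{x}^2}
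\newcommand{\hDD}{\widehat{\underline{D}}}
\newcommand{\hxx}{\widehat{\underline{x}}}
\newcommand{\hxsq}{\widehat{\mathbf{x}}^2}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sll}{\mathfrak{sl}(2)}
\newcommand{\osp}{\mathfrak{osp}(1|2)}
\newcommand{\AM}{\mathfrak{A}}
\newcommand{\SA}{\mathfrak{SA}}
\newcommand{\HS}{\mathfrak{HS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bili}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Higher symmetries of the Dunkl--Dirac operator]{Higher symmetries of the Dunkl--Dirac operator and of its powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A higher symmetry of an operator $F$ is an operator $T$ such that $FT=T'F$ for some $T'$. We determine the higher symmetries of every power of the Dunkl--Dirac and Dunkl--Laplace operators, for all finite reflection groups, all complex parameters and all dimensions $N\geq3$. Up to trivial ones, they are generated by the reflections and by explicit first-order operators, even when smooth coefficients are allowed. For an odd power of the Dunkl--Dirac operator, they form a quotient of the Dunkl--Dirac symmetry algebra in dimension $N+2$, and we give generators of the ideal. For a power of the Dunkl--Laplace operator, the Dunkl angular momentum algebra takes this role. This extends the theorems of Eastwood and of Gover and \v{S}ilhan on the Laplacian. For the Dunkl--Dirac operator itself, we count the symmetries of each order and show that, for non-negative parameters, the monogenics of all degrees make up a single irreducible representation.
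\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to find all the symmetries of the Dunkl--Dirac equation. Most of the work on this equation concerns the operators that supercommute with both the Dunkl--Dirac operator $\DD$ and the vector variable $\xx$. These preserve the degree of a polynomial solution, so they leave out operators as simple as the Dunkl derivatives. We consider instead every operator $T$ with $\DD T=T'\DD$ for some $T'$. The two notions turn out to be closely tied: the algebra of all symmetries in dimension $N$ is an explicit quotient of the degree-preserving one in dimension $N+2$.

Dunkl operators~\cite{Dunkl} deform the partial derivatives by means of a finite reflection group $W$ and a parameter function $\kappa$. Together with $W$ and the coordinates, they generate a rational Cherednik algebra~\cite{EG}. Once a Clifford algebra is adjoined, $\DD$ and $\xx$ realise $\osp$~\cite{OSS}, and their supercentraliser is the Dunkl--Dirac symmetry algebra $\SA$~\cite{DOV,Oste}. Its representations have been studied for $W=\ZZ_2^N$~\cite{DGV}, for the reducible root systems of rank three~\cite{DLOV}, and for products of two dihedral groups~\cite{DLO}. Its scalar counterpart is the Dunkl angular momentum algebra $\AM$~\cite{FH,CD,BFH}.

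The question can be asked of any power of $\DD$ or of the Dunkl--Laplace operator $\Delta=\DD^2$. There are three families.
\begin{enumerate}
\item The powers $\Delta^m$ acting on scalar functions. Their symmetries form a quotient of $\AM$ in dimension $N+2$.
\item The odd powers $\DD^m$. Their symmetries form a quotient of $\SA$ in dimension $N+2$.
\item The even powers $\DD^{2m}$. Their algebra of symmetries is that of family (i) tensored with the Clifford algebra.
\end{enumerate}
We settle all three for $N\geq3$, with no condition on $W$ or $\kappa$.

Without deformation, family (i) is well understood. Eastwood~\cite{Eastwood} proved that the symmetries of the Laplacian form a quotient of the enveloping algebra of $\mathfrak{so}(N+2)$. Powers were treated by Eastwood and Leistner~\cite{EL}, Gover and \v{S}ilhan~\cite{GS}, Michel~\cite{Michel}, and Levasseur and Stafford~\cite{LS}. For the ordinary Dirac operator, the first-order symmetries come from conformal Killing--Yano forms~\cite{BC,BK}, and arbitrary orders were studied in four dimensions in~\cite{Nikitin}. The expected algebras appear in physics as higher-spin algebras~\cite{Vasiliev,BD}. We recall that a treatment of the ordinary Dirac operator was announced by Eastwood, Somberg and Sou\v{c}ek, and we claim no priority for that case. We know of no published classification for its odd powers in arbitrary dimension.

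In the Dunkl setting, particular higher symmetries of $\Delta$ and $\DD$ were constructed in~\cite{DLOV2}, following Xu~\cite{Xu}, and in~\cite{Oste}. A Dunkl deformation of the conformal algebra occurs in the Calogero--Coulomb model~\cite{Hakobyan}. These works construct symmetries without classifying them. The classical proofs are built on the conformal group, which no longer acts when $\kappa\neq0$; our main proof uses only $\sll$ and $\osp$. It borrows two ideas. The first is the ambient description of symmetries as a Hamiltonian reduction~\cite{Eastwood,Vasiliev,BG}. The second is that reduction by a unipotent subgroup can be traded for reduction by the whole group after adjoining the base affine space, see for instance~\cite{GK}. A related algebra, in which polynomials in the Euler operator are inverted, is studied for $\kappa=0$ in~\cite{DHW}. Our theorems invert nothing, which is why they hold at every value of $\kappa$.

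The article is organised as follows. Section~\ref{sec:DD} fixes the notation and defines higher symmetries. Section~\ref{sec:ambient} recalls the algebras $\AM$ and $\SA$ and prepares the passage to dimension $N+2$. Section~\ref{sec:main} contains the main results: the description of the algebra of higher symmetries (Theorem~\ref{thm:main}), its first-order generators (Theorem~\ref{thm:gens}), and the extension to smooth or holomorphic coefficients (Theorem~\ref{thm:smooth}). The idea of the proof is explained in Subsection~\ref{ssec:idea}. Section~\ref{sec:order} counts the symmetries of $\DD$ of each order (Theorem~\ref{thm:order}). Section~\ref{sec:mono} turns to the action on polynomial solutions (Propositions~\ref{prop:faithful} and~\ref{prop:irred}).

\section{The Dunkl--Dirac equation and its higher symmetries}\label{sec:DD}

This section gathers the standard facts that we use, for which we refer to~\cite{DX,DOV}, and introduces a notation that treats the Laplace and Dirac cases together. We assume $N\geq3$ throughout.

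\subsection{The Dunkl--Laplace and Dunkl--Dirac operators}

Let $V=\CC^N$ carry the standard symmetric bilinear form, with orthonormal basis $\xi_1,\dots,\xi_N$. Let $W$ be a finite real reflection group acting on $V$, with normalised root system $R$ and reflections $\sigma_\alpha$. Let $\kappa:R\to\CC$ be $W$-invariant. The roots need not span $V$, and $W$ may be trivial. For $u\in V$, put $x_u:=\bili{x}{u}$ and
\[
\Dun{u}:=\partial_u+\sum_{\alpha\in R_+}\kappa(\alpha)\frac{\bili{u}{\alpha}}{x_\alpha}(1-\sigma_\alpha).
\]
An index $i$ stands for $\xi_i$. The Dunkl operators commute, and for a function $f$,
\begin{equation}\label{eq:Df}
[\Dun{u},f]=\partial_uf+\sum_{\alpha\in R_+}\kappa(\alpha)\bili{u}{\alpha}\frac{f-\sigma_\alpha f}{x_\alpha}\,\sigma_\alpha.
\end{equation}
The algebra $\cA$ generated by $W$, the $x_u$ and the $\Dun{u}$ has the basis $x^\lambda w\,\mathcal{D}^\nu$, with $w\in W$ and $\lambda,\nu$ multi-indices~\cite{EG}. It is filtered by the \emph{order} $|\nu|$ and by the \emph{total degree} $|\lambda|+|\nu|$. Both filtrations have associated graded algebra $\CC[x,y]\rtimes W$, where $y_u$ is the symbol of $\Dun{u}$. We write $y^2=\bili{y}{y}$; this polynomial is irreducible since $N\geq3$.

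The elements $\Delta:=\sum_i\Dun{i}^2$, $\xsq:=\sum_ix_i^2$ and $h:=\frac12\sum_i\{x_i,\Dun{i}\}$ commute with $W$ and realise $\sll$. They satisfy
\begin{equation}\label{eq:sl2}
[\Delta,\xsq]=4h,\quad [\Delta,x_u]=2\Dun{u},\quad [\xsq,\Dun{u}]=-2x_u,\quad [h,x_u]=x_u,\quad [h,\Dun{u}]=-\Dun{u}.
\end{equation}
On polynomials of degree $n$, the element $h$ acts as $n+N/2+\gamma$, with $\gamma:=\sum_{\alpha\in R_+}\kappa(\alpha)$.

Let $Cl$ be the Clifford algebra with $\{e_u,e_v\}=2\bili{u}{v}$, and put $\cB:=\cA\otimes Cl$. Denote by $b\mapsto b^*$ the automorphism of $\cB$ that fixes $\cA$ and sends $e_u$ to $-e_u$; it makes $\cB$ a superalgebra. The operators $\DD:=\sum_ie_i\Dun{i}$ and $\xx:=\sum_ie_ix_i$ realise $\osp$:
\[
\DD^2=\Delta,\qquad \xx^2=\xsq,\qquad \{\DD,\xx\}=2h.
\]
They anticommute with the elements $\wt\sigma_\alpha:=e_\alpha\sigma_\alpha$. For each $w\in W$ we fix a product $\wt w$ of such elements lying over $w$. The adjoint action of $\osp$ is given by the superderivations
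\[
\delta b:=\DD b-b^*\DD,\qquad \chi b:=\xx b-b^*\xx.
\]
With $O_u:=\sum_{\alpha\in R_+}\kappa(\alpha)\bili{u}{\alpha}\wt\sigma_\alpha$, we have $\delta\Dun{u}=\chi x_u=0$ and
\begin{equation}\label{eq:osp}
\delta x_u=-\chi\Dun{u}=e_u+2O_u,\qquad \delta e_u=2\Dun{u},\qquad \chi e_u=2x_u.
\end{equation}
By~\eqref{eq:sl2} and~\eqref{eq:osp}, the adjoint actions of $\sll$ on $\cA$ and of $\osp$ on $\cB$ are locally finite, with integer weights for $h$.

\subsection{Higher symmetries}

We treat two cases in parallel, with the notation of the following table.
\[
\begin{array}{l|cccccc}
&\cC&\g&F&G&m&\mu\\ \hline
\text{Laplace}&\cA&\sll&\Delta&\xsq&1,2,3,\dots&m-1\\
\text{Dirac}&\cB&\osp&\DD&\xx&1,3,5,\dots&(m-1)/2
\end{array}
\]

\begin{definition}
A \emph{higher symmetry} of $F^m$ is an element $T\in\cC$ such that $F^mT\in\cC F^m$. It is \emph{trivial} if $T\in\cC F^m$. The algebra of higher symmetries modulo trivial ones is
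\[
\HS(F^m):=\{T\in\cC\mid F^mT\in\cC F^m\}/\cC F^m.
\]
\end{definition}

This algebra acts on the kernel of $F^m$ in any $\cC$-module. Evaluation at $1$ identifies it with the opposite of $\End_\cC(\cC/\cC F^m)$. The even powers of $\DD$ need no separate study, since the higher symmetries of $\DD^{2m}=\Delta^m$ in $\cB$ form the algebra $\HS(\Delta^m)\otimes Cl$.

The enveloping algebra $\cU$ of $\g$ has the basis $F^ih^jG^k$. In both cases, finite-dimensional $\g$-modules are completely reducible, see~\cite{DH} for $\osp$. The irreducible ones are, up to parity, the modules
\[
E_m:=\cU/\big(\cU G+\cU(h-\mu)+\cU F^m\big),
\]
with $m$ and $\mu$ as in the table. If $v$ is the class of $1$, then $v,Fv,\dots,F^{m-1}v$ is a basis of $E_m$. Let $J_m\subset\cU$ be the annihilator of $E_m$, so that $\cU/J_m=\End E_m$. In any $\g$-module,
\begin{equation}\label{eq:singular}
Gr=0\ \text{ and }\ hr=\mu r\quad\Longrightarrow\quad GF^mr=0.
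\end{equation}
In the Laplace case, the central element $\Omega:=(h-1)^2-\xsq\Delta$ acts on $E_m$ as $m^2$. In the Dirac case, the Scasimir $S:=\frac12([\DD,\xx]-1)$ anticommutes with $\DD$ and $\xx$, and the central element $S^2$ acts on $E_m$ as $m^2/4$.

\section{The symmetry algebra in two more dimensions}\label{sec:ambient}

We first recall the generators of the invariant algebra $\cC^\g$. We then add two coordinates on which $W$ acts trivially and prove the two lemmas on which the main theorem rests.

\subsection{The invariant algebras}

Let $\AM\subset\cA$ be the subalgebra generated by $W$ and the $L_{uv}:=x_u\Dun{v}-x_v\Dun{u}$. The case $k=0$ of the next lemma says that $\AM=\cA^{\sll}$, and is known~\cite{CD,BFH}.

\begin{lemma}\label{lem:semi}
For $k\geq0$, the space $\{a\in\cA\mid[\xsq,a]=0,\ [h,a]=ka\}$ equals $\sum_{u\in V}\AM\,x_u^k$.
\end{lemma}
\begin{proof}
By~\eqref{eq:sl2}, $\AM$ commutes with $\sll$, which gives one inclusion. For the other, filter by total degree. The derivation $\ad\xsq$ induces $-2\sum_ix_i\partial_{y_i}$ on symbols. By the first fundamental theorem for $SL_2$, the kernel of this derivation in $\CC[x,y]$ is generated by the $x_i$ and the $x_iy_j-x_jy_i$~\cite{Procesi}. The powers $x_u^k$ span the polynomials of degree $k$. Hence $a$ has the same symbol as an element of $\sum_u\AM x_u^k$. Subtract this element and use induction on the total degree.
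\end{proof}

The \emph{symmetry algebra} is $\SA:=\cB^{\osp}$. Following Oste~\cite{Oste}, define
\[
P(b):=b-\tfrac12\delta\chi b\quad(b\in\cB^{\sll}=\AM\otimes Cl),\qquad O(c):=-\tfrac12P(c)\quad(c\in Cl).
\]
From~\eqref{eq:osp} one finds $O(e_u)=O_u$ and, for $i\neq j$,
\begin{equation}\label{eq:Oij}
O(e_ie_j)=L_{ij}+\tfrac12e_ie_j+O_ie_j-O_je_i.
\end{equation}
These are the one- and two-index symmetries of~\cite{DOV,DLOV}. For the pseudo-scalar $\omega:=e_1\cdots e_N$, the identities $\omega^*\xx=-\xx\omega$ and $\omega^*\DD=-\DD\omega$ give
\begin{equation}\label{eq:Oomega}
O(\omega)=S\omega=\omega S.
\end{equation}
The following is due to Oste~\cite{Oste}; we include the short proof.

\begin{proposition}\label{prop:P}
The map $P$ is an $\SA$-bilinear projection of $\cB^{\sll}$ onto $\SA$. Moreover $\cB^{\sll}=\SA\cdot Cl$, and $\SA$ is generated by the $\wt\sigma_\alpha$ and the $O(c)$.
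\end{proposition}
\begin{proof}
For $b\in\cB^{\sll}$ we have $\delta^2b=\chi^2b=0$ and $\delta\chi b=-\chi\delta b$. The relations $[\delta^2,\chi]=2\delta$ and $[\chi^2,\delta]=-2\chi$ then give $\delta P(b)=\chi P(b)=0$. Bilinearity follows from the Leibniz rule, and $P(1)=1$.

Let $\SA'$ be generated by the $\wt\sigma_\alpha$ and the $O(c)$. The space $\SA'\cdot Cl$ contains $\sigma_\alpha=\wt\sigma_\alpha e_\alpha$ and, by~\eqref{eq:Oij}, the $L_{ij}$. These elements commute with $Cl$, so $\SA'\cdot Cl$ is stable under right multiplication by $\AM\otimes Cl$. It therefore equals $\AM\otimes Cl$, and applying $P$ gives $\SA=\SA'$.
\end{proof}

Let $\pr_0:\cC\to\cC^{\sll}$ and $\pr:\cC\to\cC^\g$ be the equivariant projections. They are bilinear over their images. In the Dirac case $\pr=P\circ\pr_0$, because the right-hand side is a projection onto $\SA$ that preserves every $\g$-submodule.

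\subsection{The ambient realisation}

Let $\wh V:=V\oplus\CC^2$, with $W$ acting trivially on $\CC^2$ and with the same $R$ and $\kappa$. A hat marks the objects attached to $\wh V$, although we omit it from $L_{uv}$, $P$, $O(c)$ and $\pr$. Choose isotropic vectors $\xi_\pm\in\CC^2$ with $\bili{\xi_+}{\xi_-}=1$. The elements $x_\pm,\Dun{\pm},e_\pm$ supercommute with $\cB$. Their only non-zero supercommutators with each other are $[\Dun{\pm},x_\mp]=1$ and $\{e_+,e_-\}=2$. We have
\begin{equation}\label{eq:hats}
\begin{gathered}
\hDD=\DD+e_+\Dun{-}+\Dun{+}e_-,\qquad \hxx=\xx+e_+x_-+x_+e_-,\\
\wh\Delta=\Delta+2\Dun{+}\Dun{-},\qquad \hxsq=\xsq+2x_+x_-,\qquad \wh h=h+x_+\Dun{-}+\Dun{+}x_-.
\end{gathered}
\end{equation}
The algebra $\cU$ maps to $\wh\cC$ by $a\mapsto\wh a$. For a left $\wh\cC$-module $M$, put
\[
\m M:=(x_+-1)M+\Dun{+}M+e_+M,
\]
where the last term is dropped in the Laplace case. This is a $\cC$-submodule, and $(\wh F-F)M\subset\m M$. Let $\one$ be the class of $1$ in $\wh\cC/\m\wh\cC$.

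\begin{lemma}\label{lem:fibre}
The map $b\otimes a\mapsto\one\,b\,\wh a$ is an isomorphism of $(\cC,\cU)$-bimodules
\[
\cC\otimes_{\CC[F]}\cU\longrightarrow\wh\cC/\m\wh\cC.
\]
\end{lemma}
\begin{proof}
The map is well defined because $\one\wh F=F\one$. The target is a free left $\cC$-module on the monomials in $\Dun{-}$, $x_-$ and, in the Dirac case, $e_-$. Filter it by the degree of these monomials. Moving $x_+$, $\Dun{+}$ or $e_+$ to the left of a monomial only creates terms of lower degree. So, by~\eqref{eq:hats}, right multiplication by $\wh h$, $\hxsq$ and $\hxx$ is, to leading order, multiplication by $\Dun{-}$, $2x_-$ and $e_-$ respectively. Hence the elements $\one\,\wh h^{j}\wh G^{k}$ form a $\cC$-basis of the target. They are the images of the $\cC$-basis $1\otimes h^jG^k$ of the source.
\end{proof}

The main object of the proof is the left $\wh\cC$-module
\[
\cR:=\wh\cC\otimes_\cU E_m=\wh\cC/\big(\wh\cC\,\wh G+\wh\cC(\wh h-\mu)+\wh\cC\,\wh F^m\big).
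\]
As a $\g$-module it is a quotient of $\wh\cC\otimes E_m$, with the adjoint action on the first factor. It is thus locally finite with integer weights. Since $E_m\simeq\CC[F]/(F^m)$ over $\CC[F]$, Lemma~\ref{lem:fibre} gives an isomorphism of $\cC$-modules
\begin{equation}\label{eq:fibre}
\cR/\m\cR\simeq\cC/\cC F^m,
\end{equation}
under which the class of $1\otimes v$ corresponds to $1$. The next lemma is where $N\geq3$ enters the proof of the main theorem.

\begin{lemma}\label{lem:regular}
The module $\cR$ is projective over $\CC[x_+,\Dun{+}]$. In particular, $x_+$ acts injectively on $\cR$, and $\Dun{+}$ acts injectively on $\cR/x_+\cR$.
\end{lemma}
\begin{proof}
The variety $\bili{x}{x}=\bili{x}{y}=\bili{y}{y}=0$ in $V\times V$ has codimension three. Indeed, $x$ varies in a cone of dimension $N-1$. For $x\neq0$ the form on $x^\perp$ has rank $N-2\geq1$, so $y$ varies in dimension $N-2$. The part where $x=0$ has dimension $N-1\leq 2N-3$.

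Filter $\wh\cA$ by total degree. By~\eqref{eq:hats} and the previous paragraph, the symbols of $x_+$, $\Dun{+}$, $\wh\Delta$, $\wh h$, $\hxsq$ form a homogeneous regular sequence in $\CC[\wh V\times\wh V]$. This ring is therefore free over the subring they generate. Lift a homogeneous basis to elements $f_\nu\in\wh\cA$. The five symbols are $W$-invariant, so the elements
\[
x_+^i\,\Dun{+}^j\,f_\nu\,w\,\wh\Delta^a\,\wh h^b\,(\hxsq)^c
\]
form a basis of $\wh\cA$. Hence $\wh\cA\otimes_{U(\sll)}E$ is free over $\CC[x_+,\Dun{+}]$ for every $\sll$-module $E$. This settles the Laplace case.

In the Dirac case, $E_m$ is a quotient of the finite-dimensional module $\cU\otimes_{U(\sll)}E_m$, and so a direct summand of it. Then $\cR$ is a direct summand of $\wh\cB\otimes_{U(\sll)}E_m$, which is free over $\CC[x_+,\Dun{+}]$ by the above.
\end{proof}

\section{The algebra of higher symmetries}\label{sec:main}

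The three main theorems are stated first. We then explain the idea of the proof and give the details. In all statements, $W$ and $\kappa$ are arbitrary and $N\geq3$.

For $T\in\wh\cC^\g$, let $\Phi(T)\in\cC/\cC F^m$ be the class of $T\otimes v$ under~\eqref{eq:fibre}. For $r\geq1$ and $u\in\wh V$, define the transvectant
\begin{equation}\label{eq:K}
K_r(u):=\sum_{i=0}^{2r}(-1)^i\,(\ad\wh\Delta)^i(x_u^{2r})\;(\ad\wh\Delta)^{2r-i}\big((\hxsq)^r\big).
\end{equation}
Both $x_u^{2r}$ and $(\hxsq)^r$ are highest weight vectors of weight $2r$. The element $K_r(u)$ has weight zero and commutes with $\wh\Delta$ by telescoping, so it lies in $\wh\AM$. For example, $K_1(u)=8\big(x_u^2\wh\Delta-\{x_u,\Dun{u}\}\wh h+\Dun{u}^2\hxsq\big)$.

\begin{theorem}[The algebra of higher symmetries]\label{thm:main}
The map $\Phi$ induces an isomorphism of algebras
\[
\wh\cC^{\g}\big/\big(\wh\cC^{\g}\cap\wh\cC\,\wh J_m\big)\;\simeq\;\HS(F^m).
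\]
More explicitly, with $u$ running over $\wh V$ and $c$ over $\wh{Cl}$, the following hold.
\begin{enumerate}
\item For $m\geq1$, the algebra $\HS(\Delta^m)$ is the quotient of $\wh\AM$ by the ideal generated by $\wh\Omega-m^2$ and the $K_m(u)$.
\item For $m=2r-1$, the algebra $\HS(\DD^m)$ is the quotient of $\wh\SA$ by the ideal generated by $\wh S^2-m^2/4$ and the $P(cK_r(u))$.
\item For $m=1$, the algebra $\HS(\DD)$ is also the quotient of $\wh\SA$ by the quadratic relations
\[
O(c)\,O(\wh\omega)=-\tfrac12\,O(c\,\wh\omega).
\]
\end{enumerate}
In each case, the listed elements generate the kernel of $\Phi$ already as a left ideal.
\end{theorem}

Multiplication by $\wh\omega$ is the Hodge star, up to sign. So (iii) says that the symmetries of the Dunkl--Dirac operator are obtained from $\wh\SA$ by imposing Hodge duality on its generators.

\begin{theorem}[First-order generators]\label{thm:gens}
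The algebra $\HS(\Delta^m)$ is generated by $W$ and the operators
\[
L_{ij},\qquad \Dun{i},\qquad h,\qquad 2x_i(h-m)-\xsq\Dun{i}.
\]
For odd $m$, the algebra $\HS(\DD^m)$ is generated by the $\wt\sigma_\alpha$ and, for $c\in Cl$, the operators
\[
O(c),\qquad \delta c,\qquad \delta(c\,\xx)-(m-1)c^*,\qquad \delta(\xx\,c\,\xx)-(m+1)c\,\xx+(m-1)\xx\,c^*.
\]
\end{theorem}

For $m=1$, the last operator of each list (with $c=e_i$ in the second) is, up to a constant, the generalised symmetry constructed in~\cite{DLOV2}. Modulo trivial symmetries, the generators of $\HS(\DD)$ also take the compact form
\begin{equation}\label{eq:compact}
\DD\,c,\qquad \DD\,c\,\xx,\qquad (\DD\,\xx-2)c,\qquad (\DD\,\xx-2)c\,\xx\qquad(c\in Cl).
\end{equation}

Polynomial coefficients are no restriction. Let $\cF$ be the algebra of smooth functions on $\RR^N$, or that of holomorphic functions on a connected $W$-stable open subset of $\CC^N$. Let $\cA_\cF$ be the algebra of operators on $\cF$ generated by $\cA$ and $\cF$, and put $\cB_\cF:=\cA_\cF\otimes Cl$. Define $\HS_\cF(F^m)$ as before, with $\cC_\cF$ in place of $\cC$.

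\begin{theorem}[General coefficients]\label{thm:smooth}
The natural map $\HS(F^m)\to\HS_\cF(F^m)$ is an isomorphism.
\end{theorem}

On the complement of the complex reflecting hyperplanes, $\cA_\cF$ consists of all holomorphic differential-reflection operators. If $\epsilon\in\CC W$ is the symmetrising idempotent, then $\epsilon\cA_\cF\epsilon$ is the algebra of $W$-invariant differential operators. In it, $\epsilon\Delta$ is the Calogero--Moser operator $\sum_i\partial_i^2+\sum_{\alpha\in R_+}2\kappa(\alpha)x_\alpha^{-1}\partial_\alpha$. So the $W$-invariant differential symmetries of the $m$-th power of this operator form the algebra $\epsilon\,\HS(\Delta^m)\,\epsilon$.

\subsection{Preliminary results and idea of the proof}\label{ssec:idea}

Think of $x_+,\Dun{+},e_+$ as coordinates on the vector representation of $\g$. Then $\cR$ is an equivariant sheaf on that space, and~\eqref{eq:fibre} is its fibre at a non-zero point. A higher symmetry is a vector in this fibre. Equivariance spreads it to a section on the set $x_+\neq0$, and the symmetry condition says that this section generates a finite-dimensional $\g$-module. Lemma~\ref{lem:regular} then forbids a pole along $x_+=0$. Finally, complete reducibility lifts the section to an invariant of $\wh\cC$.

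Let $\cR':=\cR[x_+^{-1}]$. It is a module over $\wh\cC[x_+^{-1}]$, and it contains $\cR$ by Lemma~\ref{lem:regular}. Since $x_+-1$ is among the generators of $\m$, we have $\cR'/\m\cR'=\cR/\m\cR$. For $\nu\in\ZZ$, put
\[
Z_\nu:=\{r\in\cR'\mid\wh Gr=0,\ \wh hr=\nu r\}.
\]

\begin{lemma}\label{lem:spread}
For every $\nu\in\ZZ$, the natural map $Z_\nu\to\cR'/\m\cR'$ is bijective.
\end{lemma}
\begin{proof}
The operator $\hxsq$ is locally nilpotent on $\cR$ and commutes with $x_+$, so it is locally nilpotent on $\cR'$. The element $a:=-\frac12\Dun{+}x_+^{-1}$ satisfies $[\hxsq,a]=1$. A module over the Weyl algebra on which one generator is locally nilpotent is freely generated, over the other generator, by the kernel of the first. With $K:=\ker\hxsq$, we thus have $\cR'=\bigoplus_{i\geq0}a^iK$, and so
\[
\cR'=K\oplus\Dun{+}\cR'.
\]
In the Dirac case, $K$ is stable under $\hxx$ and $\theta:=\frac12e_+x_+^{-1}$. On $K$ these satisfy $\hxx^2=\theta^2=0$ and $\{\hxx,\theta\}=1$. Hence $K=\ker\hxx\oplus\theta K$, and
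\[
\cR'=\ker\hxx\oplus(e_+\cR'+\Dun{+}\cR').
\]
In both cases it follows that $\cR'/\m\cR'\simeq\ker\wh G/(x_+-1)\ker\wh G$. Now $\ker\wh G=\bigoplus_\nu Z_\nu$, and $x_+$ maps $Z_\nu$ bijectively onto $Z_{\nu+1}$. So each $Z_\nu$ is a complement to $(x_+-1)\ker\wh G$.
\end{proof}

\begin{lemma}\label{lem:nopole}
If $r\in\cR'$ is annihilated by a power of $\wh\Delta$, then $r\in\cR$.
\end{lemma}
\begin{proof}
Otherwise $r=x_+^{-k}r'$ with $k\geq1$ and $r'\in\cR\setminus x_+\cR$. By~\eqref{eq:hats},
\[
\wh\Delta r=x_+^{-k-1}\big(-2k\,\Dun{+}r'+x_+\wh\Delta r'\big).
\]
Lemma~\ref{lem:regular} gives $\Dun{+}r'\notin x_+\cR$, so the order of the pole has increased by exactly one. By induction, no power of $\wh\Delta$ annihilates $r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

An element $T\in\wh\cC^\g$ supercommutes with $\g$. Right multiplication by $T$ therefore preserves the left ideal defining $\cR$ and gives an endomorphism of $\cR$. This induces a $\cC$-linear endomorphism of $\cR/\m\cR$ sending $1$ to $\Phi(T)$. Hence $\Phi$ is an algebra homomorphism with values in $\HS(F^m)$.

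\subsubsection*{The isomorphism}
Consider the map
\[
\wh\cC\longrightarrow\Hom_\CC(E_m,\cR),\qquad b\longmapsto(e\mapsto b\otimes e).
\]
It is $\g$-equivariant. Since $\cU/J_m=E_m\otimes E_m^*$, it is surjective with kernel $\wh\cC\wh J_m$. By complete reducibility, it remains surjective on invariants. An invariant of the target is determined by its value at $v$, and that value may be any element of
\[
Z:=\{r\in\cR\mid\wh Gr=0,\ \wh hr=\mu r,\ \wh F^mr=0\}.
\]
Thus $T\mapsto T\otimes v$ maps $\wh\cC^\g$ onto $Z$ with kernel $\wh\cC^\g\cap\wh\cC\wh J_m$. It remains to prove that the natural map $Z\to\HS(F^m)\subset\cR/\m\cR$ is bijective.

It is injective by Lemma~\ref{lem:spread}, as $Z\subset Z_\mu$. Let $t\in\HS(F^m)$, so that $F^mt=0$ in $\cR/\m\cR$. By Lemma~\ref{lem:spread}, $t$ is the class of some $r\in Z_\mu$. By~\eqref{eq:singular}, the element $\wh F^mr$ lies in $Z_\nu$ for some integer $\nu$, and its class is $F^mt=0$. A second use of Lemma~\ref{lem:spread} gives $\wh F^mr=0$. Then $r\in\cR$ by Lemma~\ref{lem:nopole}, and so $r\in Z$. This proves the first assertion.

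\subsubsection*{The ideal}
The space $\wh\cC\wh J_m$ is stable under the adjoint action, so $\ker\Phi=\pr(\wh\cC\wh J_m)$. The projection $\pr$ annihilates supercommutators with $\g$, so a factor from $\g$ can be moved, up to sign, from the right end of its argument to the left end. Consequently, if homogeneous elements $a_1,\dots,a_s$ generate $J_m$ as a two-sided ideal, then
\begin{equation}\label{eq:ker}
\ker\Phi=\pr(\wh\cC\,\wh a_1)+\dots+\pr(\wh\cC\,\wh a_s).
\end{equation}

Put $r=m$ and $z=\Omega-m^2$ in the Laplace case. Put $r=(m+1)/2$ and $z=S^2-m^2/4$ in the Dirac case. We claim that $J_m$ is generated by $z$ and $\Delta^r$. Both lie in $J_m$. The ideal of $U(\sll)$ generated by $\Delta^r$ has finite codimension, since its associated variety is $SL_2$-stable and contained in a plane, hence is $\{0\}$. As $\cU$ is a finite module over $U(\sll)$, the quotient $\cU/(z,\Delta^r)$ is finite-dimensional. It is then a direct sum of irreducible $\g$-modules annihilated by $z$, that is, of copies of $E_m$ up to parity. So $J_m$ annihilates it, which proves the claim.

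Since $\wh z$ is invariant, $\pr(\wh\cC\wh z)=\wh\cC^\g\wh z$. Next, $\pr_0(b\wh\Delta^r)$ vanishes if $b\in[\wh\Delta,\wh\cA]$, and also if $b$ has a weight other than $2r$. As $\wh\cA=\ker(\ad\hxsq)\oplus[\wh\Delta,\wh\cA]$, Lemma~\ref{lem:semi} gives
\[
\pr_0(\wh\cA\,\wh\Delta^r)=\sum_u\wh\AM\,\pr_0(x_u^{2r}\wh\Delta^r)=\sum_u\wh\AM\,K_r(u).
\]
For the last equality, note that $x_u^{2r}$ and $\wh\Delta^r$ are a highest and a lowest weight vector in two irreducible modules of dimension $2r+1$. Their tensor product has a non-zero component on the invariant line, and that line is spanned by the transvectant. This proves (i). In the Dirac case, Proposition~\ref{prop:P} gives
\[
\pr(\wh\cB\,\wh\Delta^r)=\sum_uP\big(\wh\SA\cdot\wh{Cl}\,K_r(u)\big)=\sum_u\wh\SA\,P\big(\wh{Cl}\,K_r(u)\big),
\]
which proves (ii).

For (iii), the ideal $J_1$ is generated by $\DD$ and $\xx$. It contains $S+\frac12=\frac12[\DD,\xx]$, and is generated by this element because $\{S+\frac12,\DD\}=\DD$ and $\{S+\frac12,\xx\}=\xx$. As $S$ commutes with $\sll$, equation~\eqref{eq:ker} and Proposition~\ref{prop:P} give
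\[
\ker\Phi=P\big(\wh\cB^{\sll}(\wh S+\tfrac12)\big)=\wh\SA\,P\big(\wh{Cl}\,(\wh S+\tfrac12)\big).
\]
By~\eqref{eq:Oomega}, we have $-\frac12P\big(c\,\wh\omega(\wh S+\frac12)\big)=O(c)O(\wh\omega)+\frac12O(c\,\wh\omega)$. Since $\wh\omega$ is invertible, (iii) follows.\qed

\subsection{Proof of Theorem~\ref{thm:gens}}

We compute $\Phi$ on the generators of $\wh\AM$ and $\wh\SA$. For $b\in\wh\cC$, let $[b]_0$ and $[b]_1$ be the classes of $b\otimes v$ and $b\otimes Fv$ in $\cC/\cC F^m$. Both are left $\cC$-linear in $b$ and vanish on $\m\wh\cC$, and $[1]_0=1$, $[1]_1=F$. From~\eqref{eq:hats},
\[
[\Dun{-}]_0=\mu-h,\qquad [x_-]_0=-\tfrac12\xsq,\qquad [e_-]_0=-\xx,\qquad [e_-]_1=m-1-\xx\,\DD.
\]
The last formula uses $\xx\,\DD v=(m-1)v$ in $E_m$.

In the Laplace case, $\Phi$ fixes $W$ and the $L_{ij}$, and
\[
\Phi(L_{+i})=\Dun{i},\qquad \Phi(L_{+-})=m-h,\qquad \Phi(L_{i-})=\tfrac12\xsq\Dun{i}-x_i(h-m).
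\]
In the Dirac case, $\Phi$ fixes the $\wt\sigma_\alpha$. For $c\in\wh{Cl}$,
\[
4O(c)=\hDD\,\hxx\,c-\hDD\,c^*\hxx+\hxx\,c^*\hDD-c\,\hxx\,\hDD-2c,
\]
and therefore
\begin{equation}\label{eq:PhiO}
4\Phi(O(c))=\DD\,[(\xx+e_-)c]_0+[(\xx+e_-)c^*]_1-(m+1)[c]_0.
\end{equation}
Now $\wh{Cl}=Cl\oplus e_+Cl\oplus e_+Cl\,e_-\oplus Cl\,e_-$. Using $e_-e_+=2-e_+e_-$ and $e_-^2=0$, we find for $c\in Cl$
\begin{align*}
\Phi(O(c))&=O(c), & -2\Phi(O(e_+ce_-))&=\delta(c\,\xx)-(m-1)c^*,\\
2\Phi(O(e_+c))&=\delta c, & -4\Phi(O(ce_-))&=\delta(\xx\,c\,\xx)-(m+1)c\,\xx+(m-1)\xx\,c^*.
\end{align*}
The theorem follows from the surjectivity of $\Phi$ and Proposition~\ref{prop:P}. For $m=1$, dropping left multiples of $\DD$ shows that these four families span the same space as~\eqref{eq:compact}.\qed

\subsection{Proof of Theorem~\ref{thm:smooth}}

By~\eqref{eq:Df}, every element of $\cA_\cF$ is a finite sum of terms $f\,w\,\mathcal{D}^\nu$ with $f\in\cF$. The coefficients are unique, as one sees away from the reflecting hyperplanes. Right multiplication by $\Delta$ only affects the last factor. It is thus injective, and
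\begin{equation}\label{eq:division}
T\in\cC_\cF,\quad T\Delta\in\cC\quad\Longrightarrow\quad T\in\cC.
\end{equation}
Since $\DD^2=\Delta$, the same holds for $\DD$. Hence $\cC\cap\cC_\cF F^m=\cC F^m$, and it suffices to show that every higher symmetry in $\cC_\cF$ lies in $\cC+\cC_\cF F^m$.

We first prove the following claim: \emph{if $T\in\cA_\cF$ and $(\ad\Delta)^sT\in\cA_\cF\Delta^m$ for some $s$, then $T\in\cA+\cA_\cF\Delta^m$.}

Suppose that $m=1$ and that $T$ has order $k$, with symbol $\sum_w\tau_w(x,y)w$. By~\eqref{eq:Df}, the symbol of $[\Delta,f]$ is $2\sum_iy_i\partial_if$; the reflection terms cancel because $\sigma_\alpha y_\alpha=-y_\alpha\sigma_\alpha$. So the hypothesis gives $(\sum_iy_i\partial_i)^s\tau_w\equiv0$ modulo $y^2$. View $\tau_w$ as a function of $x$ with values in the degree $k$ part of the domain $\CC[y]/(y^2)$. It solves a constant-coefficient system $M(\partial)\tau_w=0$, where $M(\eta)$ is multiplication by $\bili{y}{\eta}^s$. The matrix $M(\eta)$ is injective for every $\eta\in\CC^N\setminus\{0\}$. By the Nullstellensatz, its maximal minors generate an ideal containing all monomials of some degree $d$. By Cramer's rule, all derivatives of $\tau_w$ of order $d$ vanish, so $\tau_w$ is polynomial in $x$ modulo $y^2$.

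Thus $T=T_0+T_1\Delta+T'$ with $T_0\in\cA$ and $T'$ of lower order. As $\ad\Delta$ is locally nilpotent on $\cA$, the operator $T'$ satisfies the hypothesis for a larger $s$. Induction on $k$ proves the claim for $m=1$. For general $m$, write $T=T_0+T_1\Delta$ with $T_0\in\cA$. Then $T_1$ satisfies the hypothesis for $m-1$, and the claim follows by induction on $m$.

If $T$ is a higher symmetry of $\Delta^m$, every term $\Delta^iT\Delta^{2m-1-i}$ of $(\ad\Delta)^{2m-1}T$ lies in $\cA_\cF\Delta^m$. So the claim settles the Laplace case. If $T$ is a higher symmetry of $\DD^m$ with $m$ odd, then $T\DD$ is one of $\DD^{m+1}$. Applying the Laplace case to its Clifford components gives $T\DD=T_0+T_1\DD^{m+1}$ with $T_0\in\cB$. Then $(T-T_1\DD^m)\Delta=T_0\DD\in\cB$, and~\eqref{eq:division} concludes.\qed

\section{The symmetries of a given order}\label{sec:order}

We now restrict to the Dunkl--Dirac operator itself and count its symmetries. The conformal group does not act on them, but it does act on their symbols. Let $\HS_k\subset\HS(\DD)$ be the space of classes of higher symmetries of order at most $k$. We identify Clifford and exterior algebras as vector spaces by antisymmetrisation. Let $d_{k,j}$ be the dimension of the irreducible representation of $\mathrm{O}(N+2)$ with Young diagram $(k,k,1^j)$.

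\begin{theorem}\label{thm:order}
The space $\HS_0$ has the basis $\{\wt w,\ \omega\wt w\mid w\in W\}$. For $k\geq1$,
\[
\dim\HS_k/\HS_{k-1}=|W|\sum_{j=0}^{N-2}d_{k,j}.
\]
This quotient is spanned by the elements $\Phi\big(O(\beta_1)\cdots O(\beta_{k-1})O(c)\big)\wt w$ with $\beta_i\in\Lambda^2\wh V$ and $c\in\wh{Cl}$.
\end{theorem}

In particular, the dimensions do not depend on $\kappa$. For $N=4$ there are $(2+15+20+15)|W|=52|W|$ independent symmetries of order at most one.

\begin{proof}
\emph{Symbols.} Let $T\in\cB$ have order at most $k$, with symbol $\sum_w\tau_w(x,y)\wt w$, where $\tau_w$ takes values in $Cl$. Let $\Sigma_w$ be the restriction of $\tau_we_y$ to the cone $y^2=0$. The symbol $e_y$ of $\DD$ squares to $y^2$, so it is not a zero divisor, and $\Sigma_w=0$ exactly when $\tau_w$ is a left multiple of $e_y$. Hence all the $\Sigma_w$ vanish if and only if $T$ is congruent modulo $\cB\DD$ to an operator of order less than $k$. If $T$ is a higher symmetry, then $\DD T$ and $[\Delta,T]$ lie in $\cB\DD$. So each $\Sigma=\Sigma_w$ satisfies
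\begin{equation}\label{eq:symbol}
e_y\Sigma=\Sigma e_y=0,\qquad \Sigma(x+ty,y)=\Sigma(x,y)\quad(t\in\CC).
\end{equation}

\emph{Extension to isotropic planes.} For $x\in V$, let $g_x$ be conjugation by $1+\frac12e_xe_+$ in $\wh{Cl}$. It acts on $\wh V$ as the isometry that fixes $\xi_+$ and sends
\[
\xi_-\mapsto X:=\xi_-+x-\tfrac12\bili{x}{x}\xi_+,\qquad y\mapsto Y:=y-\bili{x}{y}\xi_+\quad(y\in V).
\]
We have $g_xg_{x'}=g_{x+x'}$. Let $\cX$ be the variety of products $\Pi=e_{u}e_{u'}$, where $u,u'$ span an isotropic plane $U\subset\wh V$. It is a $\CC^*$-bundle over the isotropic Grassmannian, which is smooth and connected of dimension $2N-3$.

For isotropic $y\neq0$, send $(x,y)$ to $\Pi=e_Xe_Y$. The image of this map is the open set $\cX^\circ$ where $U\not\subset\xi_+^\perp$. Its fibres are the lines $(x+ty,y)$, and it has regular local sections, obtained by setting $x_i=0$ where $y_i\neq0$. By~\eqref{eq:symbol}, $g_{ty}$ fixes $\Sigma e_-$. Hence
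\[
\wh\Sigma(\Pi):=g_x\big(\Sigma(x,y)e_-\big)
\]
is a well-defined regular function on $\cX^\circ$, and it determines $\Sigma$.

The complement of $\cX^\circ$ has codimension at least two. Indeed, the isotropic lines of $\xi_+^\perp$ form a variety of dimension $N-1$. Each one other than $\CC\xi_+$ lies in an $(N-3)$-dimensional family of isotropic planes of $\xi_+^\perp$. As a plane contains a one-dimensional family of lines, these planes form a variety of dimension at most $2N-5$. So $\wh\Sigma$ extends to $\cX$.

The extension is homogeneous of degree $k+1$ in $\Pi$. It is annihilated on both sides by $e_u$ for $u\in U$, which means that $\wh\Sigma(\Pi)\in\Pi\wedge\Lambda(U^\perp)$. Thus $\wh\Sigma\in\bigoplus_{j=0}^{N-2}\cH_{k,j}$, where $\cH_{k,j}$ is the space of sections of the bundle $(\Lambda^2U^*)^{\otimes k}\otimes\Lambda^j(U^\perp/U)$ on the isotropic Grassmannian. We have obtained an injection
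\begin{equation}\label{eq:inj}
\HS_k/\HS_{k-1}\longrightarrow\bigoplus_{w\in W}\ \bigoplus_{j=0}^{N-2}\cH_{k,j}.
\end{equation}

By the Borel--Weil theorem, $\cH_{k,j}$ is the sum of the irreducible $\mathrm{SO}(N+2)$-modules whose highest weight is a dominant weight $(k,k,\nu)$, with $\nu$ a highest weight of $\Lambda^j\CC^{N-2}$. There is one such $\nu$ unless $2j=N-2$, in which case there are two, exchanged by the full orthogonal group. For $k\geq1$ all these weights are dominant, so $\cH_{k,j}$ is an irreducible $\mathrm{O}(N+2)$-module of dimension $d_{k,j}$. For $k=0$ we need $\nu=0$, so $\cH_{0,j}$ is a line for $j=0$ and $j=N-2$, and zero otherwise. The symmetries $\wt w$ and $\omega\wt w$ are independent, which proves the statement on $\HS_0$.

\emph{Surjectivity of~\eqref{eq:inj} for $k\geq1$.} Let $\phi_x:\wh{Cl}\to Cl$ be the left $Cl$-linear map that vanishes on $e_+\wh{Cl}$ and has $\phi_x(1)=1$ and $\phi_x(e_-)=-e_x$. By~\eqref{eq:PhiO} with $m=1$, the only non-zero symbol of $\Phi(O(c))$ is the one at $w=1$, namely
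\[
\Sigma=\tfrac14\,e_y\,\phi_x(e_Xc)\,e_y.
\]
Two identities are checked directly on the four summands of $\wh{Cl}$ used after~\eqref{eq:PhiO}: $\phi_x\circ g_x=\phi_0$, and $\phi_0(e_-c)e_-=e_-ce_-$. With $c'=g_x^{-1}c$, they give $\Sigma e_-=\frac14e_-e_y\,c'\,e_-e_y$. Therefore
\[
\wh\Sigma(\Pi)=\tfrac14\,\Pi\,c\,\Pi=-\Pi\wedge\iota_\Pi c,\qquad \iota_\Pi:=\iota_Y\iota_X.
\]
Here $\iota_u$ is contraction with $u$, and the second equality follows by applying twice the identity $e_uce_u=-2e_u\iota_u(c^*)$, valid for isotropic $u$.

For $c=\beta\in\Lambda^2\wh V$, this says that $\Sigma$ is $e_y$ times the scalar $\iota_\Pi\beta$. The symbol of any higher symmetry lies in $\ker(e_y\,\cdot)=e_yCl$. Hence multiplying a symmetry on the left by $\Phi(O(\beta))$ multiplies its symbol by this scalar. The product $\Phi(O(\beta_1)\cdots O(\beta_{k-1})O(c))\wt w$ thus has, in the $w$-component of~\eqref{eq:inj}, the symbol
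\[
\Pi\longmapsto-(\iota_\Pi\beta_1)\cdots(\iota_\Pi\beta_{k-1})\;\Pi\wedge\iota_\Pi c,
\]
and its other components are zero. As the $\beta_i$ and $c\in\Lambda^{j+2}\wh V$ vary, these functions span an $\mathrm{O}(N+2)$-submodule of $\cH_{k,j}$. It is non-zero: take $X',Y'$ isotropic and dual to $X,Y$, and put $\beta_i=X'\wedge Y'$ and $c=X'\wedge Y'\wedge\eta$, with $\eta\neq0$ a $j$-form on the orthogonal complement of these four vectors. By irreducibility, the submodule is all of $\cH_{k,j}$.
\end{proof}

\section{The monogenic representation}\label{sec:mono}

This section realises the algebras of higher symmetries on polynomial solutions. We assume $\kappa\geq0$. The polynomials then carry the positive definite Fischer product, for which $\Dun{i}$ is adjoint to $x_i$. For each $y\in V$ there is a power series $\mathcal{E}_y$, the Dunkl kernel, with $\mathcal{E}_y(0)=1$ and $\Dun{u}\mathcal{E}_y=\bili{u}{y}\mathcal{E}_y$~\cite{DX}. Let $\cC$ act on $\CC[x]$ in the Laplace case and on $\CC[x]\otimes Cl$ in the Dirac case.

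\begin{proposition}\label{prop:faithful}
An element of $\cC$ preserves $\ker F^m$ if and only if it is a higher symmetry of $F^m$. It acts as zero on $\ker F^m$ if and only if it is trivial. In particular, $\HS(F^m)$ acts faithfully on $\ker F^m$.
\end{proposition}
\begin{proof}
It suffices to show that the annihilator of $\ker F^m$ is $\cC F^m$. Begin with $F^m=\Delta$.

Let $y\in V$ lie on no reflecting hyperplane, so that the points $wy$ are distinct. Consider the induced module $\cA\otimes_{\CC[\mathcal D]}\CC_y=\bigoplus_w\CC[x]w\otimes1$. We claim that the map to power series sending $1\otimes1$ to $\mathcal{E}_y$ is injective. The $\Dun{u}$ commute and do not raise the degree in $x$, so a non-zero kernel would contain a joint eigenvector $\sum_wf_ww\otimes1$. Its part of top degree $d$ involves a single $w$, as the eigenvalues $wy$ are distinct. By~\eqref{eq:Df}, comparing the $w$-components in degree $d-1$ shows that this top part has zero gradient. So $d=0$ and $w\mathcal{E}_y=0$, which is false. The claim follows.

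Let $a=\sum_{w,\nu}f_{w,\nu}(x)\,w\,\mathcal D^\nu$ annihilate the harmonic polynomials. For isotropic $y$, the homogeneous components of $\mathcal{E}_y$ are harmonic, so $a\mathcal{E}_y=0$. By the claim, $\sum_\nu f_{w,\nu}(x)y^\nu=0$ for every $w$ and for all $y$ in a dense subset of the cone. These polynomials are therefore divisible by $y^2$, and $a\in\cA\Delta$.

If $T\in\cB$ annihilates $\ker\DD$, then $T\DD$ annihilates $\ker\Delta$. Thus $T\DD\in\cB\Delta$ and $T\in\cB\DD$. Finally, $\Delta$ is surjective on polynomials, being adjoint to $\xsq$, and hence so is $\DD$. If $T$ annihilates $\ker F^m$, then $T=T'F$ by the above, and $T'$ annihilates $F(\ker F^m)=\ker F^{m-1}$. Induction on $m$ concludes.
\end{proof}

Let $\mathbb S$ be an irreducible $Cl$-module, with an inner product for which the $e_i$ are self-adjoint. Let $\cM=\bigoplus_{n\geq0}\cM_n$ be the kernel of $\DD$ in $\CC[x]\otimes\mathbb S$, graded by degree. The algebra $\SA$ preserves each $\cM_n$, whereas the higher symmetries connect them. That the monogenics can be raised from the constants was shown in~\cite{DLOV2}.

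\begin{proposition}\label{prop:irred}
The space $\cM$ is an irreducible representation of $\HS(\DD)$.
\end{proposition}
\begin{proof}
The Dunkl operators are symmetries, and their joint kernel is $\mathbb S$. So a non-zero submodule contains a non-zero constant spinor. On constants, the symmetry $(\DD\,\xx-2)c$ acts as $(N+2\gamma-2)c$, so the submodule contains $\cM_0=\mathbb S$.

Let $n\geq1$, $g\in\cM_{n-1}$ and $f\in\cM_n$. As $\DD$ is adjoint to $\xx$, the Fischer product satisfies
\[
\big((\DD\,\xx-2)e_i\,\xx\,g,\ f\big)=4(n-1+N/2+\gamma)\,(g,\Dun{i}f).
\]
If the left-hand side vanishes for all $g$ and $i$, then $\Dun{i}f\in\cM_{n-1}$ is zero for all $i$, and so $f=0$. Hence the symmetries $(\DD\,\xx-2)e_i\xx$ generate $\cM_n$ from $\cM_{n-1}$, and the submodule is $\cM$.
\end{proof}

\section{Concluding remarks}

We have described the higher symmetries of every power of the Dunkl--Dirac and Dunkl--Laplace operators as an explicit quotient of a symmetry algebra in two more dimensions. They are always generated by reflections and first-order operators, and no value of $\kappa$ is exceptional. The hypothesis $N\geq3$ cannot be removed: for $N=2$ and $\kappa=0$, every holomorphic vector field is a symmetry of the Laplacian.

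One consequence is that the representations of $\HS(\DD^m)$ are exactly the representations of the symmetry algebra in dimension $N+2$ that satisfy the relations of Theorem~\ref{thm:main}. The monogenics give an infinite-dimensional example, in which all the degree-by-degree monogenic representations, such as those of~\cite{DLOV}, are joined together.

Some questions remain. We counted the symmetries order by order only for $\DD$ itself. We have not determined the two-sided ideals of $\HS(F^m)$, and these do depend on $\kappa$. For instance, when $N/2+\gamma=1$, Theorem~\ref{thm:gens} shows that the constants form a one-dimensional representation of $\HS(\Delta)$. It would be interesting to find all the parameters for which these algebras are simple, and to compare them with the singular values of the rational Cherednik algebra.

\end{document}
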